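\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title[Products of linear matrices]{Average-case factorization of products of
linear matrices of arbitrary width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F=X_1\cdots X_d$, where the $X_i$ are random $w\times w$ matrices of affine
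forms in $n$ variables over $\FF_q$. Kayal, Nair and Saha showed how to recover
the factors from a black box for $F$ when $n$ is at least a constant multiple of
$w^2$ and the characteristic is large. We solve this problem in polynomial time
for every width, every $n\ge 2$ and every characteristic. The only requirement is
that $q^n$ exceed a fixed polynomial in $w$ and $d$. We also show that an
$r\times r$ submatrix of $F$, with $r\ge2$, suffices to reconstruct the
branching program which computes it, provided $n\ge 2(w-r)+4$. The running time
is then polynomial for each fixed $w-r$, whatever the width. The factors are read
off from rank one Cohen--Macaulay modules on determinantal varieties.
\end{abstract}

\maketitle

\section{Introduction}

Products of matrices of affine forms, also called algebraic branching programs,
are one of the basic models for computing polynomials. Reconstructing such a
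product from its values generalizes two classical problems. For $1\times1$
matrices it is the factorization of a polynomial into linear forms, see
\cite{KT}, \cite{KR}. For one variable it is the factorization of matrix
polynomials, see \cite{GLR}. For related questions in noncommuting variables we
refer to \cite{AJ}.

This paper concerns the average-case problem posed by Kayal, Nair and Saha
\cite{KNS}. Let $X_1,\dots,X_d$ be $w\times w$ matrices of affine forms in $n$
variables, with coefficients chosen independently and uniformly from $\FF_q$.
Given a black box for the entries of
\[
F=X_1X_2\cdots X_d ,
\]
one has to write $F$ as a product of $d$ such matrices. In \cite{KNS} this is
done in randomized polynomial time when $n$ is at least a constant multiple of
$w^2$ and the characteristic exceeds a polynomial in $dn$. Larger widths were
left open there. The restriction is built into the method, which recovers $X_i$
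from $\det X_i$ by the equivalence test for the determinant \cite{Kay}. That test
needs the $w^2$ entries of $X_i$ to be linearly independent. We do not know of an
earlier solution for $n$ much smaller than $w^2$.

We remove the restriction on the width, as well as the one on the characteristic.
For all $w,d,n\ge2$ and all $q$ we give a randomized algorithm, polynomial in
$w,d,n$ and $\log q$, which recovers the factors for all but a fraction
\begin{equation}\label{bound}
\frac{13\,d\,w^7+2\,d^3w^2}{q^{\lfloor (n+1)/3\rfloor}}
\end{equation}
of the inputs (Theorem~\ref{main}). For these inputs the factorization is unique
up to constant changes of basis between consecutive factors. Thus two variables
suffice over a field of polynomial size, and $O(\log wd)$ variables suffice over
$\FF_2$. In one variable the factors are not determined by their product
(Remark~\ref{onevar}).

We then hide part of the output. Suppose that only an $r\times r$ submatrix of the
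product is given, where $2\le r<w$, and put $c=w-r+1$. If $n\ge 2c+2$, we
reconstruct the branching program computing this submatrix in time
$(wd)^{O(c^2)}(n\log q)^{O(1)}$ (Theorem~\ref{block}). So the number of variables
and the exponent depend on the number of hidden rows and columns, and not on the
width. We do not treat the case of a single entry, for which \cite{KNS} has an
algorithm with running time $(d^{w^3}n\log q)^{O(1)}$ when $n\ge4w^2$.

Our method works with the cokernel of $X_1$ in place of its determinant. This
module is Cohen--Macaulay of rank one over the ring defined by the maximal minors
of $X_1$. It is therefore determined by its fibre at the generic point, and that
fibre can be computed from $F$. The argument is valid over any graded
Cohen--Macaulay domain (Theorem~\ref{peel}). We need this generality when rows and
columns are hidden, because the product of the inner factors can then be computed
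only on a determinantal surface (Theorem~\ref{ends}). All this is done on a
subspace of small dimension. An infinitesimal rigidity statement reduces the
remaining variables to linear algebra.

Two ingredients have forerunners. Describing a divisor by eigenvectors is the
basis of the spectral theory of matrix polynomials in one variable \cite{GLR}.
The plan of finding the two outer factors first, and then the inner product modulo
them, is that of the single entry algorithm in \cite{KNS}.

\medskip
\noindent{\bf Notation:} We homogenize with a variable $x_0$, so a \emph{linear
matrix} is a matrix of linear forms. Graded rings are generated in degree one over
a field $k$. We write $I_r(X)$ for the ideal of $r\times r$ minors of $X$, $\im X$
for its column module, and $\adj$ for the adjugate. Throughout, $w\ge2$.

A \emph{tuple of format $(r,w,d)$} is a sequence $(X_1,\dots,X_d)$ of linear
matrices in which $X_1$ is $r\times w$, $X_d$ is $w\times r$, and the others are
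$w\times w$. Two tuples $(X_i)$ and $(Y_i)$ are \emph{equivalent} if
\[
Y_i=T_{i-1}^{-1}X_iT_i\qquad(1\le i\le d),
\]
where $T_1,\dots,T_{d-1}\in GL_w(k)$ and $T_0,T_d$ are identity matrices.
Equivalent tuples have the same product. A black box over $\FF_q$ may be evaluated
at points over finite extensions of $\FF_q$, as is usual for small fields. We only
use points with $x_0=1$. The format and $n$ are part of the input.

\section{Background}

We collect one fact about determinantal modules, an effective form of Bertini's
theorem, and the algorithms that we use as subroutines.

\begin{lemma}\label{module}
Let $R$ be a graded Cohen--Macaulay ring and $X$ an $r\times w$ linear matrix over
$R$, with $r\le w$. Suppose that $\fp=I_r(X)$ is a prime ideal of height $w-r+1$.
Let $K$ be the fraction field of $R/\fp$. Then $R/\fp$ is Cohen--Macaulay and $X$
has rank $r-1$ over $K$. If $\lambda\ne0$ is a row vector over $K$ with
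$\lambda X=0$, then for $\xi\in R^r$
\[
\xi\in\im X\iff \lambda\xi=0\ \text{ in }K.
\]
In particular, a constant vector killed by $\lambda$ is zero, and a vector of
linear forms killed by $\lambda$ is a $k$-linear combination of the columns of $X$.
\end{lemma}

\begin{proof}
The Eagon--Northcott and Buchsbaum--Rim complexes resolve $R/\fp$ and
$M=\coker X$, and both have length $w-r+1$; see \cite{BR} and
\cite[Appendix A2.6]{Eis}. So both modules are Cohen--Macaulay. The ideal $\fp$
annihilates $M$ and is its only associated prime. Hence $M$ embeds in
$M_\fp=M\otimes_RK$.

If $M_\fp$ needed two or more generators, its Fitting ideal $\fp R_\fp$ would lie
in $\fp^2R_\fp$. This is impossible because $\fp$ has positive height. So
$M\otimes_RK$ has dimension one, and $\lambda$ identifies it with $K$.
\end{proof}

We use the Schwartz--Zippel bound in the following form. If $k$ is finite, a
nonzero polynomial of degree $D$ over $\bar k$ vanishes at a random point of $k^N$
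with probability at most $D/|k|$.

We also use Kaltofen's effective Noether forms \cite{Kal}. For $D\ge2$ and any
number $\ge2$ of variables, there are integer polynomials of degree at most $12D^6$
in the coefficients of a polynomial $f$ of degree $\le D$ with the following
property. Over any field, they all vanish if and only if $f$ has degree less than
$D$ or is reducible over the algebraic closure.

\begin{lemma}\label{bertini}
Let $k$ be finite and let $V\subset\mathbb A^N$ be a geometrically integral
Cohen--Macaulay cone of codimension $h\ge1$ and degree $\delta\ge2$. Let
$h+2\le m\le N$, and let $\alpha:k^m\to k^N$ be a random linear map. Then the
scheme $\alpha^{-1}(V)$ is geometrically integral and Cohen--Macaulay of
codimension $h$, except with probability at most $(12(h\delta)^7+m)/|k|$.
\end{lemma}

\begin{proof}
The map $\alpha$ is injective except with probability at most $m/|k|$. Let
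$\Phi(v_1,\dots,v_h)$ be the Chow form of $\PP(V)$, written in terms of $h$ vectors
spanning a linear space \cite[Chapters 3 and 4]{GKZ}. It has degree $\delta$ in
each vector. Put
\[
\Phi_\alpha(y_1,\dots,y_h)=\Phi(\alpha y_1,\dots,\alpha y_h).
\]

Suppose that $\alpha$ is injective and $\Phi_\alpha\neq0$. Then $\alpha^{-1}(V)$ has
codimension $h$. It is cut out of $V$ by a regular sequence of linear forms, so it
is Cohen--Macaulay, and $\Phi_\alpha$ is the Chow form of its fundamental cycle.
Consequently it is geometrically integral if and only if $\Phi_\alpha$ is
absolutely irreducible.

Since $m-1-h\ge1$, Bertini's theorem \cite{Jou} shows that this happens for general
$\alpha$ over $\bar k$. So one of the Noether forms, evaluated on the coefficients
of $\Phi_\alpha$, is a nonzero polynomial in $\alpha$. Its degree is at most
$12(h\delta)^6\cdot h\delta$.
\end{proof}

Finally, let $k$ be finite. We need the following two algorithms.

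\smallskip
\noindent(F) A form in three variables can be factored over $k$ in randomized time
polynomial in its degree and $\log|k|$, see \cite{GK}.

\smallskip
\noindent(D) Given $s$ forms of degree less than $D$ in $m$ variables, one can list
the $k$-irreducible components of their zero set, each with a generic point, in
randomized time polynomial in $D^{m^2}$, $s$ and $\log|k|$. This is the algorithm
of Chistov and Grigoriev \cite{Chi}, \cite{Gri}, with univariate factorization
done by the randomized method of \cite{Ber}.

\smallskip
A generic point turns the condition that a form vanish on a component into linear
equations over $k$ for the coefficients of the form.

\section{The factors of a square product}

In this section $R$ is a graded Cohen--Macaulay domain, $X_1,\dots,X_e$ are
$w\times w$ linear matrices over $R$, and $g_i=\det X_i$.

\begin{definition}\label{nondeg}
The tuple $(X_1,\dots,X_e)$ is \emph{nondegenerate over $R$} if
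\begin{itemize}
\item[(N1)] the ideals $(g_1),\dots,(g_e)$ are distinct nonzero primes, and
\item[(N2)] for $i<j$, the only $\xi\in R_1^w$ with
$\adj(X_i\cdots X_j)\,\xi\equiv0 \bmod g_j$ is $\xi=0$.
\end{itemize}
\end{definition}

Nondegeneracy persists if we drop the first matrix. It also persists if we multiply
$X_1$ on the left, or $X_e$ on the right, by an invertible constant matrix.

\begin{definition}
A tuple $(X_1,\dots,X_e)$, of any format, is \emph{rigid} if the only constant
matrices $A_1,\dots,A_e$ satisfying
\begin{equation}\label{rigid}
\sum_{i=1}^e X_1\cdots X_{i-1}\,A_i\,X_{i+1}\cdots X_e=0
\end{equation}
are $A_1=\dots=A_e=0$.
\end{definition}

Rigidity depends only on the equivalence class. For a square matrix $G$ over $R$
and a homogeneous prime $\fq$, let $E(G,\fq)$ be the space of columns $\xi$ of
linear forms such that $\adj(G)\,\xi\equiv0\bmod\fq$.

\begin{theorem}\label{peel}
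Let $(X_1,\dots,X_e)$ be nondegenerate over $R$ and let $G=X_1\cdots X_e$.

{\rm(i)} The minimal primes of $(\det G)$ are the ideals $(g_j)$. The columns of
$X_1$ form a basis of $E(G,(g_1))$, and $E(G,(g_j))=0$ for $j>1$.

{\rm(ii)} Every factorization of $G$ into $e$ linear $w\times w$ matrices is
equivalent to $(X_1,\dots,X_e)$.

{\rm(iii)} The tuple $(X_1,\dots,X_e)$ is rigid.
\end{theorem}

\begin{proof}
Let $K_j$ be the fraction field of $R/(g_j)$. By (N1), $X_i$ is invertible over
$K_j$ for $i\ne j$. By Lemma~\ref{module}, $X_1$ has rank $w-1$ over $K_1$. Let
$\lambda$ span its left kernel.

(i) The first assertion follows from $\det G=g_1\cdots g_e$. We have
\[
\adj(G)=\adj(X_{j+1}\cdots X_e)\,\adj(X_1\cdots X_j),
\]
and the first factor is invertible over $K_j$. Hence
$E(G,(g_j))=E(X_1\cdots X_j,(g_j))$. For $j>1$ this space is zero by (N2). Over
$K_1$ the matrix $\adj(X_1)$ is nonzero and its rows are multiples of $\lambda$. So
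$E(G,(g_1))$ consists of the linear vectors killed by $\lambda$. By
Lemma~\ref{module} it is spanned by the columns of $X_1$, and these are independent
because $g_1\ne0$.

(ii) We may assume $e\ge2$. Let $G=Y_1\cdots Y_e$. The element $\det Y_1$ has degree
$w$ and divides the product of the prime elements $g_i$. So it is a scalar multiple
of one $g_j$. The identity
\[
\adj(G)\,Y_1=\det(Y_1)\,\adj(Y_2\cdots Y_e)
\]
shows that the $w$ independent columns of $Y_1$ lie in $E(G,(g_j))$. By (i) we get
$j=1$ and $Y_1=X_1T$ with $T\in GL_w(k)$. Cancelling $X_1$ gives
$(TY_2)Y_3\cdots Y_e=X_2\cdots X_e$, and we conclude by induction.

(iii) Multiply \eqref{rigid} on the left by $\lambda$. This gives
$\lambda A_1X_2\cdots X_e=0$ over $K_1$, so $\lambda A_1=0$. By Lemma~\ref{module},
$A_1=0$. Now cancel $X_1$ and use induction.
\end{proof}

\begin{corollary}\label{peelalg}
Let $k$ be finite, let $S$ be a polynomial ring in $m$ variables, and let $R=S/I$,
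where $I$ is given by $s$ forms of degree at most $w$. Suppose that we are given a
matrix $G$ of forms of degree $e$ which is congruent modulo $I$ to the product of a
nondegenerate tuple over $R$. Then an equivalent tuple can be computed in
randomized time polynomial in $(we)^{m^2}$, $s$ and $\log|k|$.
\end{corollary}

\begin{proof}
If $e=1$, return $G$. Otherwise find the minimal primes $\fq$ of $I+(\det G)$ by
(D). If $I=0$ and $m=3$, use (F) instead. Compute the spaces $E(G,\fq)$ by linear
algebra. By Theorem~\ref{peel}(i) exactly one of them is nonzero, and a basis of it
gives a matrix $Y_1=X_1T$ with $T\in GL_w(k)$.

Next solve the linear system $Y_1G'\equiv G\bmod I$ for a matrix $G'$ of forms of
degree $e-1$. Since $R$ is a domain, $G'\equiv(T^{-1}X_2)X_3\cdots X_e$. Repeat with
$G'$. All forms that occur have degree at most $we$, so they have $(we)^{O(m)}$
coefficients.
\end{proof}

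Lemma~\ref{bertini} will show that the $g_i$ are prime for most tuples. The next
lemma deals with the other requirements of Definition~\ref{nondeg}.

\begin{lemma}\label{pairs}
Let $k$ be finite and $m=\dim_kR_1$. Fix $i<j\le e$, and fix $X_j$ such that
$g_j\ne0$ and $R/(g_j)$ is geometrically integral of Krull dimension $2$. Choose
$X_i,\dots,X_{j-1}$ at random. Then, except with probability at most $mw^2e/|k|$,
we have $g_i\notin(g_j)$ and condition {\rm(N2)} holds for the pair $i,j$.
\end{lemma}

\begin{proof}
Put $B=R/(g_j)\otimes_k\bar k$, a Cohen--Macaulay domain. Since $w\ge2$, we have
$B_1=R_1\otimes_k\bar k$. The value of $g_i$ at a fixed point of $\Proj B$ is a
nonzero polynomial of degree $w$ in the coefficients of $X_i$. So $g_i\in(g_j)$
with probability at most $w/|k|$.

Condition (N2) says that multiplication by $\adj(X_i\cdots X_j)$ is injective on
$B_1^w$, a space of dimension $mw$. The maximal minors of this linear map have
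degree at most $mw(w-1)e$ in the coefficients of $X_i,\dots,X_{j-1}$. As
$w+mw(w-1)e\le mw^2e$, it is enough to find one choice of these matrices over
$\bar k$ for which the map is injective.

Let $(\kappa_1,\dots,\kappa_w)$ be a row of $\adj(X_j)$ that is nonzero over $B$. By
Lemma~\ref{module}, applied over $\bar k$, the $\kappa_a$ are linearly independent
in $B$. Choose general linear forms $\ell_0,\dots,\ell_w$. For each $a\ge1$ the
hyperplane $\ell_a=0$ avoids the finitely many zeros of
\[
\theta_a=\kappa_a\prod_{1\le b\le w,\ b\ne a}\ell_b
\]
on the curve $\Proj B$. Since $B$ is Cohen--Macaulay, $\theta_a$ is a
nonzerodivisor modulo $\ell_a$. Take
\[
X_i=\operatorname{diag}(\ell_1,\dots,\ell_w),\qquad
X_{i+1}=\dots=X_{j-1}=\ell_0\cdot\mathrm{Id}.
\]
If $\adj(X_i\cdots X_j)\,\xi=0$ in $B^w$, then $\sum_a\theta_a\xi_a=0$. Reducing
modulo $\ell_a$ gives $\xi_a=\gamma_a\ell_a$ with $\gamma_a\in\bar k$. The equation
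now reads $\ell_1\cdots\ell_w\sum_a\gamma_a\kappa_a=0$, so all $\gamma_a$ vanish.
\end{proof}

\begin{remark}\label{onevar}
It is essential that $\Proj B$ be a curve. In one affine variable, over an
algebraically closed field, the determinant of a general product has $wd$ distinct
roots. Any $w$ of them with independent eigenvectors are the roots of a linear
divisor \cite{GLR}. Thus Theorem~\ref{peel}(ii) has no analogue for $n=1$.
\end{remark}

\section{Products with hidden rows and columns}

An $r\times r$ submatrix of a product of $d$ square linear matrices is the product
of a tuple of format $(r,w,d)$. In this section we reduce the study of such tuples
to Theorem~\ref{peel}. Let $k$ be perfect, and put
\[
2\le r<w,\qquad d\ge3,\qquad c=w-r+1,\qquad m=2c+3,\qquad S=k[y_1,\dots,y_m].
\]
For a tuple $(X_1,\dots,X_d)$ of format $(r,w,d)$ over $S$ we write
\[
G=X_2\cdots X_{d-1},\qquad F=X_1GX_d,\qquad \fp=I_r(X_1)+I_r(X_d).
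\]

\begin{definition}\label{admissible}
The tuple is \emph{admissible} if
\begin{itemize}
\item[(A1)] $\fp$ is a prime ideal of height $2c$,
\item[(A2)] $F$ has rank $r-1$ modulo $\fp$, and
\item[(A3)] $(X_2,\dots,X_{d-1})$ is nondegenerate over $S/\fp$.
\end{itemize}
\end{definition}

Assume (A1). Each of $I_r(X_1)$ and $I_r(X_d)$ has height at most $c$, so both have
height $c$, and they define Cohen--Macaulay rings. Lemma~\ref{module} therefore
applies to $X_1$ over $S/I_r(X_d)$, and to the transpose of $X_d$ over
$S/I_r(X_1)$. In particular $S/\fp$ is a Cohen--Macaulay domain, so (A3) makes
sense. Since $r\ge2$, the ideal $\fp$ contains no linear form. Thus linear matrices
over $S$ and over these quotients are the same thing.

\begin{theorem}\label{ends}
Let $(X_1,\dots,X_d)$ be admissible.

{\rm(i)} The ideal $\fp$ is a minimal prime of the ideal generated by $\det F$ and
its partial derivatives.

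{\rm(ii)} The columns of $X_1$ form a basis of $E(F,\fp)$, and the columns of
$X_d^{\,t}$ form a basis of $E(F^t,\fp)$.

{\rm(iii)} If $H$ is a $w\times w$ matrix over $S$ with $X_1HX_d=0$, then
$H\equiv0\bmod\fp$.

{\rm(iv)} The tuple is rigid.
\end{theorem}

\begin{remark}
Part (iii) is a two-sided version of the following consequence of the
Buchsbaum--Rim complex: the syzygies of a matrix whose maximal minors have maximal
grade have their entries in the ideal of those minors. Kleppe uses that fact to
compute the first order deformations of the cokernel, in the proof of
\cite[Theorem 3.1]{Kle}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{ends}]
Let $K$ be the residue field of $S_\fp$. By Lemma~\ref{module}, $X_1$ and $X_d$ have
rank $r-1$ over $K$. After changes of bases over $S_\fp$ we can write
\begin{equation}\label{local}
X_1=\begin{pmatrix}\mathrm{Id}_{r-1}&0\\0&u\end{pmatrix},\qquad
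X_d=\begin{pmatrix}\mathrm{Id}_{r-1}&0\\0&v\end{pmatrix},
\end{equation}
where $u$ is a row and $v$ is a column, both of length $c$. The $2c$ entries of $u$
and $v$ generate $\fp S_\fp$, so they form a regular system of parameters. For a
$w\times w$ matrix $H$, written in blocks in the same bases,
\begin{equation}\label{blocks}
X_1HX_d=\begin{pmatrix}H_{11}&H_{12}v\\uH_{21}&uH_{22}v\end{pmatrix}.
\end{equation}

(i) Take $H=G$ in \eqref{blocks}. Over $S_\fp$, the block $G_{11}$ is invertible by
(A2), and $G$ is invertible by (A3). So the Schur complement
$C=G_{22}-G_{21}G_{11}^{-1}G_{12}$ is invertible. Up to a unit,
\[
\det F=uCv=u_1v_1'+\dots+u_cv_c',\qquad v'=Cv,
\]
and $u,v'$ is again a regular system of parameters. Since $k$ is perfect, the
differentials $du_a,dv'_a$ are linearly independent over $K$. Hence the partial
derivatives of $\det F$ lie in $\fp$ and span $\fp S_\fp/\fp^2S_\fp$. By Nakayama's
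lemma they generate $\fp S_\fp$.

(ii) Let $\lambda$ span the left kernel of $X_1$ over $K$. By (A2) it also spans the
left kernel of $F$. So $\adj(F)$ is nonzero over $K$, and its rows are multiples of
$\lambda$. By Lemma~\ref{module}, applied over $S/I_r(X_d)$, the space $E(F,\fp)$ is
spanned by the columns of $X_1$. If these were dependent over $k$, then $I_r(X_1)$
would have height at most $c-1$. The statement for $X_d$ follows by transposing.

(iii) The $u_a$ and $v_b$ are linearly independent in $\fp S_\fp/\fp^2S_\fp$, and
the products $u_av_b$ are linearly independent in $\fp^2S_\fp/\fp^3S_\fp$. So if
\eqref{blocks} vanishes, all four blocks of $H$ vanish over $K$.

(iv) Let the constant matrices $A_1,\dots,A_d$ satisfy \eqref{rigid}. This equation
has the form
\begin{equation}\label{three}
A_1GX_d+X_1HX_d+X_1GA_d=0,
\end{equation}
where $H=\sum_{i=2}^{d-1}X_2\cdots X_{i-1}A_iX_{i+1}\cdots X_{d-1}$. In the bases of
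\eqref{local}, the row $\tilde\lambda=(0,\dots,0,1)$ over $S_\fp$ lifts a nonzero
multiple of $\lambda$, and $\tilde\lambda X_1\equiv0\bmod(u)$. So \eqref{three}
gives
\[
(\tilde\lambda A_1G)\,X_d\equiv0\bmod(u).
\]
The entries of $v$ are a regular system of parameters of $S_\fp/(u)$. From the shape
of $X_d$ we conclude that $\tilde\lambda A_1G$ vanishes over $K$. Hence
$\lambda A_1=0$, and $A_1=0$ by Lemma~\ref{module}. By symmetry $A_d=0$.

Now (iii) gives $H\equiv0\bmod\fp$. Theorem~\ref{peel}(iii), applied over $S/\fp$,
shows that $A_2=\dots=A_{d-1}=0$.
\end{proof}

\begin{corollary}\label{endsalg}
Let $k$ be finite. Given the product $F$ of an admissible tuple, one can compute, in
randomized time $(wd)^{O(c^2)}(\log|k|)^{O(1)}$, a list of tuples of format
$(r,w,d)$ which contains one equivalent to the given tuple.
\end{corollary}

\begin{proof}
Use (D) to list the minimal primes $\fq$ of the ideal generated by $\det F$ and its
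partial derivatives. For each $\fq$ carry out the three steps below. Abandon $\fq$
if a step fails or exceeds its time bound.
\begin{enumerate}
\item Compute $E(F,\fq)$ and $E(F^t,\fq)$, and check that both have dimension $w$.
Take bases of them as the columns of $Y_1$ and of $Y_d^{\,t}$.
\item Solve the linear system $Y_1G'Y_d=F$ for a matrix $G'$ of forms of degree
$d-2$.
\item Apply Corollary~\ref{peelalg} to $G'$ and the ideal $I_r(Y_1)+I_r(Y_d)$, which
has at most $2w^{c-1}$ generators. This gives $Y_2,\dots,Y_{d-1}$.
\end{enumerate}

By Theorem~\ref{ends}(i), $\fp$ is one of the primes $\fq$. For this prime, part
(ii) gives $Y_1=X_1T$ and $Y_d=(T')^{-1}X_d$ with $T,T'\in GL_w(k)$. The system in
step (2) has the solution $T^{-1}GT'$, and by part (iii) every solution is congruent
to it modulo $\fp$. By (A3), step (3) finds the factors of $T^{-1}GT'$ over $S/\fp$
up to equivalence. Since $\fp$ contains no linear form, $(Y_1,\dots,Y_d)$ is
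equivalent to $(X_1,\dots,X_d)$ over $S$.
\end{proof}

\begin{lemma}\label{admprob}
If $k$ is finite, a random tuple of format $(r,w,d)$ over $S$ is admissible except
with probability $(wd)^{O(c)}/|k|$.
\end{lemma}

\begin{proof}
Let $V$ be the cone of $r\times w$ matrices of rank less than $r$. It is
geometrically integral and Cohen--Macaulay, of codimension $c$ and degree
$\binom wc\le w^c$, and its ideal is generated by the maximal minors \cite{BV}. Let
$V'$ be the cone of singular $w\times w$ matrices. Note that $m\le2w+1\le2rw$.

Apply Lemma~\ref{bertini} to $V\times V$ and the linear map $(X_1,X_d^{\,t})$. Apply
it also to $V\times V\times V'$, of codimension $2c+1=m-2$, and the maps
$(X_1,X_d^{\,t},X_j)$ for $1<j<d$. Except with probability $d\,w^{O(c)}/|k|$, the
rings $S/\fp$ and $S/(\fp,\det X_j)$ are then geometrically integral of dimensions
$3$ and $2$. This gives (A1), and shows that each $\det X_j$ is a nonzero prime of
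$S/\fp$.

For a pair $1<i<j<d$, fix $X_1,X_d,X_j$ with these properties and apply
Lemma~\ref{pairs}. Summing over the pairs, the remaining conditions in (A3) fail
with probability at most $mw^2d^3/|k|$.

Finally fix $X_1,X_d$ satisfying (A1). The rank of $F$ modulo $\fp$ is at most
$r-1$. Choose a geometric point of $\Proj(S/\fp)$ at which $X_1$ and $X_d$ have rank
$r-1$. The value of $G$ at this point can be any matrix. So some minor of size $r-1$
of the value of $F$ is a nonzero polynomial, of degree at most $wd$, in the
coefficients of $X_2,\dots,X_{d-1}$. Hence (A2) fails with probability at most
$wd/|k|$.
\end{proof}

\section{Reconstruction from a black box}

We now return to linear matrices in $x_0,\dots,x_n$ over $\FF_q$. We restrict them
to a subspace of dimension $m$, where $m=3$ or $m=2c+3$. The subspace is chosen over
an extension field, in such a way that many variables make up for a small field.

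Suppose $m\le n+1$. Put $t=\lfloor(n+1)/m\rfloor$ and $k=\FF_{q^t}$, and choose a
basis $\beta_0,\dots,\beta_{t-1}$ of $k$ over $\FF_q$. Let $\Lambda\subset k^{n+1}$
be the subspace with coordinates $y_1,\dots,y_m$ given by
\begin{equation}\label{subspace}
x_{(a-1)t+b}=\beta_b\,y_a\quad(1\le a\le m,\ 0\le b<t),\qquad
x_j=0\quad(j\ge mt).
\end{equation}
A uniformly random linear form over $\FF_q$ restricts to a uniformly random linear
form over $k$ on $\Lambda$. Also, $x_0$ does not vanish identically on $\Lambda$. So
if $|k|>d$, the restriction of a form of degree $d$ to $\Lambda$, or to a subspace
of dimension $m+1$ containing $\Lambda$, can be interpolated from at most $(d+1)^m$
values at points with $x_0=1$.

\begin{lemma}\label{lift}
Let $(X_i)$ be a tuple of format $(r,w,d)$ over $\FF_q$ with product $F$, and let
$|k|>d$. Suppose that $(X_i|_\Lambda)$ is rigid, and that the columns of each of
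$X_1,\dots,X_{d-1}$ are linearly independent over $\FF_q$. Given a black box for $F$
and a tuple $(Y_i)$ on $\Lambda$ equivalent to $(X_i|_\Lambda)$ over $k$, one can
compute a tuple over $\FF_q$ equivalent to $(X_i)$ in time
$d^{O(m)}(wn\log q)^{O(1)}$.
\end{lemma}

\begin{proof}
There is a tuple $Z_i=T_{i-1}^{-1}X_iT_i$ over $k$ with $Z_i|_\Lambda=Y_i$. For
$b\in k^{n+1}$, differentiate $F=Z_1\cdots Z_d$ in the direction $b$ and restrict to
$\Lambda$:
\[
(\partial_bF)|_\Lambda=\sum_{i=1}^dY_1\cdots Y_{i-1}\,Z_i(b)\,Y_{i+1}\cdots Y_d .
\]
The left side is found by interpolating $F$ on $\Lambda+kb$. We thus have a linear
system for the constant matrices $Z_i(b)$, and by rigidity its solution is unique.
Letting $b$ run through a basis of a complement of $\Lambda$, we obtain the $Z_i$.

It remains to descend to $\FF_q$. Regard the columns of $Z_1$ as vectors of
coefficients. Their span is defined over $\FF_q$, since it is the span of the
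columns of $X_1$. So its reduced echelon basis has coefficients in $\FF_q$, and it
forms a matrix $Z_1U=X_1T_1'$ with $U\in GL_w(k)$ and $T_1'\in GL_w(\FF_q)$. Replace
$Z_1,Z_2$ by $Z_1U,U^{-1}Z_2$, and treat $Z_2,\dots,Z_{d-1}$ in turn in the same
way. At the end all the matrices $T_i$ lie in $GL_w(\FF_q)$.
\end{proof}

\begin{theorem}\label{main}
Let $w,d,n\ge2$ and let $q$ be any prime power. Let $X_1,\dots,X_d$ be independent
uniformly random $w\times w$ matrices of affine forms in $n$ variables over $\FF_q$,
and let $F=X_1\cdots X_d$. There is a randomized algorithm with running time
$(wdn\log q)^{O(1)}$ such that, except for a fraction
\[
\frac{13\,d\,w^7+2\,d^3w^2}{q^{\lfloor (n+1)/3\rfloor}}
\]
of the tuples $(X_i)$, the following statements hold.

{\rm(i)} Given a black box for $F$, the algorithm returns with high probability a
tuple over $\FF_q$ equivalent to $(X_1,\dots,X_d)$.

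{\rm(ii)} Every factorization of $F$ into $d$ matrices of affine forms of size
$w\times w$ over $\FF_q$ is equivalent to $(X_1,\dots,X_d)$.
\end{theorem}

\begin{proof}
Take $m=3$ in \eqref{subspace}. We may assume that the displayed fraction is less
than $1$, so that $|k|>d$. The matrices $X_i|_\Lambda$ are independent uniformly
random linear matrices over $R=k[y_1,y_2,y_3]$.

Apply Lemma~\ref{bertini} to the cone of singular $w\times w$ matrices. Each
$\det X_i|_\Lambda$ is absolutely irreducible except with probability
$(12w^7+3)/|k|\le13w^7/|k|$. By Lemma~\ref{pairs}, each of the at most $d^2/2$ pairs
$i<j$ adds at most $3w^2d/|k|$ to the probability of failure. So $(X_i|_\Lambda)$ is
nondegenerate outside the stated fraction of the tuples. Assume that it is.

(i) Interpolate $F|_\Lambda$ and factor it by Corollary~\ref{peelalg}, with $I=0$
and $m=3$. The restricted tuple is rigid by Theorem~\ref{peel}(iii). The columns of
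each $X_i$ are independent because $\det X_i\ne0$. Now apply Lemma~\ref{lift}.

(ii) Let $(X_i')$ be another factorization. By Theorem~\ref{peel}(ii) its
restriction to $\Lambda$ is equivalent to $(X_i|_\Lambda)$. Hence the hypotheses of
Lemma~\ref{lift} hold for both $(X_i)$ and $(X_i')$, with the same input $F$ and
$(X_i|_\Lambda)$. The output is equivalent to both tuples.
\end{proof}

\begin{example}
Take $q=2$, $w=d=1000$ and $n=299$. The numerator in \eqref{bound} is less than
$2^{84}$ and the denominator is $2^{100}$. So the theorem applies to all but a
fraction $2^{-16}$ of the tuples. Linear independence of the entries of a single
factor would require about a million variables.
\end{example}

\begin{theorem}\label{block}
Let $2\le r<w$, $d\ge3$, $c=w-r+1$ and $n\ge2c+2$, and let $q$ be any prime power.
Let $(X_1,\dots,X_d)$ be a uniformly random tuple of format $(r,w,d)$ of matrices of
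affine forms in $n$ variables over $\FF_q$. There is a randomized algorithm with
running time $(wd)^{O(c^2)}(n\log q)^{O(1)}$ such that, except for a fraction
\[
(wd)^{O(c)}\big/\,q^{\lfloor(n+1)/(2c+3)\rfloor}
\]
of the tuples, the following holds. Given a black box for the $r\times r$ matrix
$F=X_1\cdots X_d$, the algorithm returns with high probability a list of
factorizations of $F$ of format $(r,w,d)$ over $\FF_q$, one of which is equivalent
to $(X_1,\dots,X_d)$.
\end{theorem}

\begin{proof}
Take $m=2c+3$ in \eqref{subspace}. We may assume $|k|>2d$, since otherwise the
statement is empty. By Lemma~\ref{admprob}, the tuple $(X_i|_\Lambda)$ is admissible
outside the stated fraction. In that case it is rigid by Theorem~\ref{ends}(iv), and
the columns of $X_1,\dots,X_{d-1}$ are independent by Theorem~\ref{ends}(ii) and
(A3).

Interpolate $F|_\Lambda$ and compute the list of Corollary~\ref{endsalg}. Run the
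procedure of Lemma~\ref{lift} on each member, and discard those for which it does
not produce a tuple over $\FF_q$. One of the remaining tuples is equivalent to
$(X_i)$.

Finally compare the product of each remaining tuple with the black box at random
points over $k$, and discard the tuple if a value differs. A wrong product passes
one test with probability at most $d/|k|<1/2$. So a number of tests logarithmic in
the length of the list removes all wrong tuples with high probability.
\end{proof}

\begin{remark}
For instance, if one row and one column of a square product of width $w\ge3$ are
hidden, then six variables and polynomial time suffice over a field of polynomial
size. The lower bound on $n$ in Theorem~\ref{block} ensures that $X_1$ and $X_d$
drop rank together along a surface. When $n<2c$ they have in general no common point
of degeneracy, and our method gives nothing.
\end{remark}

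\end{document}
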